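# A short proof of the pole and period theorem for massive Feynman amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Nasrollahpoursamami's *Periods of Feynman diagrams and GKZ D-modules* describes the poles of a dimensionally regularized amplitude by 2-connected subgraphs, and identifies its lowest Laurent coefficient with a relative period. We derive the theorem from power counting and two elementary identities. The key point is that differentiating in a coefficient of the Symanzik polynomials improves convergence but cannot create a pole. We also show that the theorem's "if and only if" must be read for the amplitude as a function of these coefficients: for one ten-edge graph, the predicted pole at $D=5$ is absent for all physical masses and momenta.

## 1. The theorem and earlier work

Let $G$ be a connected graph with edge set $E=\{1,\dots,n\}$, $n\ge1$. We identify subgraphs with sets of edges. Write $\ell_\gamma$ for the first Betti number of $\gamma\subseteq E$, and $\ell=\ell_E$.

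A nonempty $\gamma$ is *2-connected* if any two of its edges, equal or not, lie on a common cycle of $\gamma$. This includes a self-loop. It excludes a single ordinary edge, which never satisfies the pole condition below. Let $\mathcal G$ be the set of 2-connected subgraphs, and put

$$\mathcal P=\{s\in\mathbb C:\ s\ell_\gamma-|\gamma|\in\mathbb Z_{\ge0}\ \text{ for some }\gamma\in\mathcal G\}.$$

A *cotree* is the complement of a spanning tree. With $S$ ranging over cotrees and $e$ over edges, define subsets of $\mathbb Z^{1+n}$ by

$$M_\Psi=\{(1,1_S)\},\qquad M_Q=\{(1,1_S+1_e)\},\qquad M=M_\Psi\sqcup M_Q .$$

For $a=(1,\mu)$ write $t^a=t^\mu$. For coefficients $c\in\mathbb R_{>0}^M$ put

$$\Psi=\sum_{a\in M_\Psi}c_at^a,\qquad Q=\sum_{a\in M_Q}c_at^a,\qquad f=\Psi+Q,$$

$$\mathcal A(s;c)=\int_{\mathbb R_{>0}^n}e^{-Q/\Psi}\,\Psi^{-s}\,dt. \tag{1}$$

Call $c$ *physical* if $\Psi$ and $Q$ are the Symanzik polynomials, including mass terms, for positive masses and Euclidean external momenta. This is the setting of [N, §6]. There too all mass terms are present, and the amplitude is defined as a function of the coefficients, which are called $P_a$.

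The geometric data of [N, §§4–5] are as follows. Let $X$ be the closure of $\mathbb T=(\mathbb C^*)^n$ under the projective embedding $t\mapsto[z_a=t^a]_{a\in M}$. Put

$$U=X\setminus\Big\{\sum c_az_a=0\Big\},\qquad \partial U=U\setminus\mathbb T,$$

and let $\sigma$ be the closure of $\mathbb R_{>0}^n$ in $X$.

**Theorem 1** ([N, Theorem 1.1]).

**(a)** *For physical $c$, the momentum-space amplitude in dimension $D$ is $\pi^{D\ell/2}$ times the integral (1) at $s=D/2$. For every $c$, this integral converges for $\operatorname{Re}s<1$ and continues meromorphically to $\mathbb C$. Its poles lie in $\mathcal P$ and have order at most $n$.*

**(b)** *Conversely, every $s_0\in\mathcal P$ is a pole. Precisely, it is a pole of $\mathcal A(\,\cdot\,;c)$ for all $c$ outside the zero set of a nonzero real-analytic function.*

**(c)** *Let $s_0\in\mathbb Z$ and write $\mathcal A(s_0+\epsilon;c)=\sum_{i\ge-n}A_i(c)\epsilon^i$. Let $A_m$ be the lowest coefficient that is not identically zero. There is a finite sum*

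$$\eta=\sum_{\beta=(s,\nu)\in\mathbb Z_{>0}^{1+n}}p_\beta(c)\,\eta_\beta,\qquad \eta_\beta=\frac{t^\nu}{f^s}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n},\qquad p_\beta\in\mathbb Q[c],$$

*such that, for every $c$, the form $\eta$ defines a class in $H^n_{\rm dR}(U,\partial U)$, the chain $\sigma$ defines a class in $H_n(U,\partial U)$, and $A_m(c)=\langle[\eta],[\sigma]\rangle$. In particular $A_{-n}$, which is either $A_m$ or zero, is such a pairing.*

The statement in [N] does not specify the quantifier on $c$ in (b). The following supplement shows that (b) becomes false if $c$ is restricted to physical values. It is not used in the proof of Theorem 1.

**Proposition 2.**

**(i)** *There is a graph with $5/2\in\mathcal P$ for which $\mathcal A(s;c)$ is holomorphic at $s=5/2$ for every physical $c$.*

**(ii)** *For every graph and all fixed external momenta, each integer in $\mathcal P$ is a pole of the physical amplitude for generic masses.*

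### Earlier work

Meromorphic continuation with candidate poles indexed by subgraphs goes back to Speer [Sp], building on the sectors of Hepp [H]. The shortest route I know to the candidate poles is partial integration. This is due to Nilsson–Passare [NP] and Berkesch–Forsgård–Passare [BFP], and is combined with a description of the facets of the Newton polytope [N, Sch]. Panzer's version for Feynman integrals uses power counting directly; see [MPS].

These arguments give upper bounds on the poles. Partial integration can produce spurious poles whose coefficients are hidden zeros [MPS, §2.2]. So it does not by itself prove (b), or identify the true lowest coefficient in (c).

Several related results are known. Panzer [P] finds the exact poles of the tropicalized period, which records the first pole of each family. Arkani-Hamed, Hillman and Mizera [AHM] describe leading divergences by faces of a polytope. Belkale–Brosnan [BB] and Bogner–Weinzierl [BW] show by resolution of singularities that Laurent coefficients are periods, without identifying the pair $(U,\partial U)$.

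The proof in [N] uses the classification of facets, normality of the semigroup generated by $M$, GKZ $D$-modules and the Riemann–Hilbert correspondence. It does not address the cancellations just mentioned.

### What is new

The proof below uses none of those four ingredients. Sections 2 and 3 are a compressed form of the known power counting and partial integration. The new steps are in Sections 4 and 5. Differentiation in $c$ moves any candidate pole to the boundary of the convergence domain, where positivity rules out cancellation. This proves (b) and identifies the lowest coefficient without computing a residue. Section 6 reads off the cohomology class from the sector coordinates already used for convergence.

I know of no earlier proof of (b), of the noncancellation needed in (c), or of Proposition 2(i).

## 2. The integral and its convergence

### The parametric formula

We recall the classical derivation. Let the columns of the $n\times\ell$ matrix $B$ be a basis of $H_1(G,\mathbb Z)$, and let $q\in(\mathbb R^D)^n$ be a flow carrying the external momenta. The amplitude is

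$$\int_{(\mathbb R^D)^\ell}\prod_e\big(|(Bk+q)_e|^2+m_e^2\big)^{-1}dk .$$

Write each factor as $z^{-1}=\int_0^\infty e^{-t_ez}dt_e$ and apply Tonelli's theorem. The Gaussian integral in $k$ equals $\pi^{D\ell/2}\Psi^{-D/2}e^{-Q/\Psi}$, where

$$\Psi=\det\big(B^{\top}\operatorname{diag}(t)B\big),\qquad Q=\sum_{j=1}^D\det\big(B_j^{\top}\operatorname{diag}(t)B_j\big)+\Psi\sum_em_e^2t_e .$$

Here $B_j$ is $B$ with the $j$-th component of $q$ appended as a column.

The maximal minors of $B$ are $\pm1$ on cotrees and zero otherwise. A maximal minor of $B_j$ vanishes unless its rows are a cotree plus one edge. In that case it is, up to sign, the $j$-th component of the momentum flowing between the two remaining trees. By Cauchy–Binet, $\Psi$ and $Q$ are the Symanzik polynomials, with positive coefficients exactly on $M_\Psi$ and $M_Q$. This proves the first sentence of (a).

### Power counting

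From now on $\alpha=(s,\nu)\in\mathbb C^{1+n}$ always satisfies $\operatorname{Re}\nu_e>0$ for all $e$. Put

$$I(\alpha)=\int_{\mathbb R_{>0}^n}e^{-Q/\Psi}\,\Psi^{-s}\,t^\nu\,\frac{dt}{t},\qquad \frac{dt}{t}=\prod_e\frac{dt_e}{t_e},$$

so that $\mathcal A(s)=I(s,\mathbf 1)$. Define linear forms

$$\omega_\gamma(\alpha)=\sum_{e\in\gamma}\nu_e-s\ell_\gamma,\qquad \omega_\infty(\alpha)=s-\omega_E(\alpha),$$

and let $W=\{\omega_\gamma:\gamma\in\mathcal G\}\cup\{\omega_\infty\}$. We use two facts about graphs.

**(G1)** A spanning tree meets $\gamma$ in a forest. Its cotree therefore satisfies $|S\cap\gamma|\ge\ell_\gamma$, with equality exactly when that forest is maximal in $\gamma$. So every $\omega_\gamma$ takes values in $\mathbb Z_{\ge0}$ on $M$. The form $\omega_\infty$ equals $1$ on $M_\Psi$ and $0$ on $M_Q$.

**(G2)** Betti numbers add over the blocks of a graph. So for $\gamma\neq\emptyset$, the form $\omega_\gamma$ is a nonempty sum of forms $\omega_\delta$ with $\delta\in\mathcal G$ and coordinates $\nu_e$.

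**Lemma 3.** *The integral $I(\alpha)$ converges absolutely if and only if $\operatorname{Re}\omega_\gamma(\alpha)>0$ for all $\gamma\in\mathcal G$. On this domain it is analytic in $(\alpha,c)$.*

*Proof.* Split the orthant into the $n!$ Hepp sectors. After relabelling, a sector is $t_1\le\dots\le t_n$. Its coordinates are

$$x_i=t_i/t_{i+1}\in(0,1]\quad(i<n),\qquad x_n=t_n\in(0,\infty).$$

Put $\gamma_i=\{1,\dots,i\}$. Extending maximal forests along $\gamma_1\subset\dots\subset\gamma_n$ gives a cotree $S$ with $|S\cap\gamma_i|=\ell_{\gamma_i}$ for all $i$. For $\tau=\prod_{e\in S}t_e$ we then have

$$t^\nu\tau^{-s}=\prod_{i=1}^nx_i^{\omega_{\gamma_i}(s,\nu)}. \tag{2}$$

This monomial identity also applies to the elements of $M$. The monomials $\tau$ and $x_n\tau$ occur in $\Psi$ and $Q$ respectively. So by (G1), both $\Psi/\tau$ and $Q/(x_n\tau)$ lie between positive constants.

The integral of the absolute value over the sector is thus bounded above and below by constant multiples of integrals

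$$\int e^{-Cx_n}\prod_i x_i^{\operatorname{Re}\omega_{\gamma_i}(\alpha)}\frac{dx_i}{x_i},\qquad C>0.$$

These converge exactly when all the exponents are positive. Every nonempty $\gamma$ is a $\gamma_i$ in some sector, so (G2) gives the criterion.

A small complex perturbation of $c$ multiplies $\Psi$ and $Q$ by factors uniformly close to $1$. The upper bounds are therefore locally uniform in $(\alpha,c)$, which gives analyticity. ∎

## 3. Two identities and the continuation

Put $F(\alpha)=\Gamma(\omega_\infty(\alpha))\,I(\alpha)$. Call $\alpha$ *interior* if $\operatorname{Re}\omega(\alpha)>0$ for all $\omega\in W$. Interior points form an open set, which is nonempty because it contains $\sum_{a\in M}a$.

For interior $\alpha$ we have the Lee–Pomeransky representation [LP]:

$$F(\alpha)=\int_{\mathbb R_{>0}^{1+n}}e^{-yf(t)}\,y^st^\nu\,\frac{dy}{y}\frac{dt}{t}=\Gamma(s)\int_{\mathbb R_{>0}^n}\frac{t^\nu}{f^s}\,\frac{dt}{t}. \tag{3}$$

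For the first equality, substitute $y=u/\Psi(t)$ and then $t\mapsto t/u$. The middle integral becomes $I(\alpha)\int_0^\infty e^{-u}u^{\omega_\infty(\alpha)}du/u$, and in particular converges absolutely. For the second equality, integrate over $y$.

The middle integral gives the two identities, familiar from GKZ theory [GKZ]:

$$\frac{\partial F(\alpha)}{\partial c_a}=-F(\alpha+a), \tag{D}$$

$$\omega(\alpha)\,F(\alpha)=\sum_{a\in M}\omega(a)\,c_a\,F(\alpha+a)\qquad(\omega\in W). \tag{R}$$

Identity (D) is differentiation under the integral sign. For (R), write $\omega=w_0s+\sum w_e\nu_e$ and substitute $y\mapsto\lambda^{w_0}y$, $t_e\mapsto\lambda^{w_e}t_e$. This gives

$$F(\alpha;c)=\lambda^{\omega(\alpha)}F\big(\alpha;(\lambda^{\omega(a)}c_a)_a\big).$$

Differentiate at $\lambda=1$ and use (D).

Let $b=a_1+\dots+a_r$ be a sum of elements of $M$, of which $j$ lie in $M_\Psi$. With $(z)_j=z(z+1)\cdots(z+j-1)$, identity (D) gives

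$$(-1)^r\frac{\partial^rI(\alpha)}{\partial c_{a_1}\cdots\partial c_{a_r}}=\frac{F(\alpha+b)}{\Gamma(\omega_\infty(\alpha))}=\big(\omega_\infty(\alpha)\big)_j\,I(\alpha+b). \tag{4}$$

In each nonzero term on the right of (R), the value of $\omega$ has risen by at least $1$, and no form in $W$ has decreased. Apply (R) to all terms $k$ times for each $\omega_\gamma$, $\gamma\in\mathcal G$, and then use (4). The result is a finite sum

$$I(\alpha)=\sum_b r_b(\alpha,c)\,I(\alpha+b),\qquad \omega_\gamma(b)\ge k\ \text{ for all }\gamma\in\mathcal G. \tag{5}$$

Each $r_b$ is a polynomial divided by a product of factors $\omega_\gamma(\alpha)+i$, with $\gamma\in\mathcal G$ and $i\in\mathbb Z_{\ge0}$.

By Lemma 3, formula (5) continues $I$ to the convex region where $\operatorname{Re}\omega_\gamma>-k$ for all $\gamma\in\mathcal G$. Since $k$ is arbitrary, $I$ is meromorphic, with poles only on the hyperplanes $\omega_\gamma\in\mathbb Z_{\le0}$. Identities (D), (R) and (4) persist by analytic continuation.

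No denominator in (5) vanishes identically on a line $\nu=\text{const}$, since $\ell_\gamma>0$. So $I$ is meromorphic on each such line, and its pole order at a given point is bounded independently of $c$. By Cauchy's formula, its Laurent coefficients are real-analytic in $c$, and the Laurent series can be differentiated termwise in $c$.

Taking $\nu=\mathbf 1$ proves (a), except for the bound $n$ on the order, which is proved in Section 5. Convergence for $\operatorname{Re}s<1$ follows from Lemma 3 and $\ell_\gamma\le|\gamma|$.

## 4. Every candidate is a pole

For $\alpha=(s,\nu)$ write $\alpha_\epsilon=(s-\epsilon,\nu)$. Lemma 3 gives the following, for every $c$:

$$\text{if $\beta$ is real and }\min_{\gamma\in\mathcal G}\omega_\gamma(\beta)=0,\ \text{ then }I(\beta_\epsilon)\to+\infty\text{ as }\epsilon\downarrow0. \tag{6}$$

Indeed, the integrand is positive, and the integral converges for $\epsilon>0$ and diverges for $\epsilon=0$. Fatou's lemma applies.

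*Proof of (b).* Let $\alpha=(s_0,\mathbf 1)$ with $\omega_\gamma(\alpha)=-k\in\mathbb Z_{\le0}$ and $\gamma\in\mathcal G$. We shift $\alpha$ to a point where (6) applies.

Call a cotree $S$ *tight* if $|S\cap\gamma|=\ell_\gamma$. Tight cotrees exist by (G1). Adding $1_e$ with $e\in\gamma$ to the indicator vector of one gives $a_*\in M_Q$ with $\omega_\gamma(a_*)=1$. Put

$$M_\gamma=\{a\in M_Q:\omega_\gamma(a)=0\}\ \text{ if }\gamma\ne E,\qquad M_\gamma=M_\Psi\ \text{ if }\gamma=E .$$

In both cases $\omega_\gamma$ vanishes on $M_\gamma$. We claim that every other $\omega_\delta$, $\delta\in\mathcal G$, is positive somewhere on $M_\gamma$.

- If $\delta\not\subseteq\gamma$, take $(1,1_S+1_e)$ with $S$ tight and $e\in\delta\setminus\gamma$.
- If $\delta\subsetneq\gamma$, choose a cycle $Z\subseteq\gamma$ through an edge $e\in\delta$ and an edge $e'\in\gamma\setminus\delta$. Extend $Z\setminus\{e'\}$ to a maximal forest of $\gamma$, and then to a spanning tree. Replacing $e$ by $e'$ gives a spanning tree with equally many edges in $\gamma$ and one fewer in $\delta$. Its cotree $S$ is tight and has $|S\cap\delta|>\ell_\delta$. Take $(1,1_S)$ if $\gamma=E$, and otherwise $(1,1_S+1_{e''})$ with any $e''\notin\gamma$.

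For a large integer $K$, put

$$b=k\,a_*+K\sum_{a\in M_\gamma}a .$$

Then $\omega_\gamma(\alpha+b)=0$, and $\omega_\delta(\alpha+b)>0$ for all other $\delta\in\mathcal G$. By (6), $I((\alpha+b)_\epsilon)$ is unbounded as $\epsilon\downarrow0$.

The factor $(\omega_\infty(\alpha))_j$ in (4) is nonzero. If $\gamma\ne E$ then $j=0$, and if $\gamma=E$ then $\omega_\infty(\alpha)=s_0+k>0$. So by (4), a derivative of $\mathcal A$ with respect to $c$ has a pole at $s_0$. Some polar coefficient of $\mathcal A$ at $s_0$ is therefore a nonzero real-analytic function of $c$. ∎

## 5. The lowest coefficient

For real $\alpha$, define an integer $N(\alpha)$ and a function $L_\alpha(c)\not\equiv0$ by

$$F(\alpha_\epsilon;c)=\epsilon^{-N(\alpha)}\big(L_\alpha(c)+O(\epsilon)\big).$$

This is possible by Section 3, and because $I(s,\nu)>0$ for $s\le0$. Identity (D) gives

$$N(\alpha+a)\le N(\alpha)\qquad(a\in M). \tag{7}$$

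**Lemma 4.** *We have $N(\alpha)\le n$. If $\alpha$ is an integer point, then $L_\alpha$ is a $\mathbb Q[c]$-linear combination of values $F(\beta)$ at interior integer points $\beta$.*

*Proof.* **Step 1: $\omega(\alpha)\ge0$ for all $\omega\in W$.** Let $d(\alpha)$ be the dimension of the span of the forms in $W$ that vanish at $\alpha$. Since $\alpha\neq0$, we have $d(\alpha)\le n$. We prove $N(\alpha)\le d(\alpha)$ and the second assertion by induction on $d(\alpha)$.

If $d(\alpha)=0$, then $\alpha$ is interior, $N(\alpha)=0$ and $L_\alpha=F(\alpha)$.

Otherwise choose $\omega\in W$ vanishing at $\alpha$, taking $\omega=\omega_\infty$ if possible. Then $\omega(\alpha_\epsilon)=\kappa\epsilon$ for a nonzero integer $\kappa$. Consider any $a\in M$ with $\omega(a)>0$.

- All forms in $W$ are nonnegative at $\alpha+a$. Those vanishing there vanish at both $\alpha$ and $a$, so their span omits $\omega$. Hence $d(\alpha+a)<d(\alpha)$.
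- By the choice of $\omega$, we have $\omega_\infty(\alpha+a)>0$. Thus $(\alpha+a)_\epsilon$ is interior for small $\epsilon>0$, and $F$ is positive there. Hence $L_{\alpha+a}\ge0$.

So the leading terms on the right of (R) cannot cancel, and

$$N(\alpha)=1+\max_{\omega(a)>0}N(\alpha+a),\qquad \kappa L_\alpha=\sum\omega(a)\,c_aL_{\alpha+a},$$

where the sum is over the $a$ attaining the maximum. This completes the induction.

**Step 2: general $\alpha$.** Induct on $\sum_{\omega\in W}\lceil\max(0,-\omega(\alpha))\rceil$. Step 1 covers the value zero. Otherwise choose $\omega\in W$ with $\omega(\alpha)<0$. The induction hypothesis applies to every $\alpha+a$ with $\omega(a)>0$.

By (7), no term on the right of (R) has order greater than $N(\alpha)$. Comparing coefficients of $\epsilon^{-N(\alpha)}$ gives

$$\omega(\alpha)L_\alpha=\sum\omega(a)\,c_aL_{\alpha+a},$$

summed over the $a$ with $\omega(a)>0$ and $N(\alpha+a)=N(\alpha)$. The left side is not identically zero, so such an $a$ exists. Both assertions follow. ∎

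Now take $\alpha=(s_0,\mathbf 1)$ with $s_0$ real. Then

$$\mathcal A(s_0-\epsilon)=F(\alpha_\epsilon)\big/\Gamma\big((\ell+1)(s_0-\epsilon)-n\big).$$

Since $1/\Gamma$ is entire, the pole order is at most $n$. This finishes (a).

At an integer, the first nonzero Taylor coefficient of $1/\Gamma$ is rational. So for $s_0\in\mathbb Z$, the coefficient $A_m$ is a rational multiple of $L_\alpha$. Lemma 4 and (3) give

$$A_m(c)=\sum_\beta p_\beta(c)\int_{\mathbb R_{>0}^n}\eta_\beta,\qquad p_\beta\in\mathbb Q[c], \tag{8}$$

a finite sum over interior integer points $\beta$.

## 6. The pairing

It remains to recognize each integral in (8) as a period of $(U,\partial U)$. We use the sectors as algebraic charts, as in [Sch]. We need two basic facts about relative cohomology; see [HMS, Chapters 2, 3 and 5].

1. On a smooth $n$-dimensional variety, a regular $n$-form defines an algebraic de Rham class relative to any simple normal crossing divisor. Its pairing with a relative cycle is its integral.
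2. (Excision.) A proper surjective morphism that is an isomorphism outside a closed subvariety and its preimage induces an isomorphism on cohomology relative to these subvarieties. This holds for Betti and de Rham cohomology, compatibly with the pairing.

Cut each Hepp sector at $x_n=1$. On the part $x_n\ge1$, replace the coordinate $x_n$ by $1/x_n$, and $\tau$ by $t_n\tau$. Then (2) still holds, with last exponent $\omega_\infty$ in place of $\omega_E$. In either case, call the exponents $\omega_1,\dots,\omega_n$.

We now have $2\cdot n!$ cubes $(0,1]^n$. In logarithmic coordinates they are the maximal cones of a complete unimodular fan. Their coordinate spaces $\mathbb C^n$ therefore glue to a smooth complete variety $X'\supset\mathbb T$ [F, §§1.4, 2.1, 2.4].

By (2) and (G1), in each chart the ratios $t^a/\tau$, $a\in M$, are monomials in $x$ with nonnegative exponents, and one of them equals $1$. So the identity of $\mathbb T$ extends to a proper surjective morphism $\pi:X'\to X$. Each $x_i$ divides one of these monomials, so $\pi^{-1}(\mathbb T)=\mathbb T$.

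By excision we may replace $(U,\partial U)$ by its preimage $(U',\partial U')$. In a chart, $U'$ is the set where the polynomial $g=f/\tau$ is nonzero, and $\partial U'$ is given by $x_1\cdots x_n=0$.

The polynomial $g$ has positive coefficients and a nonzero constant term, so $g>0$ on $[0,1]^n$. The closed cubes thus form a compact oriented manifold with corners in $U'$, with boundary in $\partial U'$. This is a relative cycle, and its image under $\pi$ is $\sigma$.

Finally, for an interior integer point $\beta=(s,\nu)$, formula (2) gives

$$\eta_\beta=\pm\,g^{-s}\prod_{i=1}^nx_i^{\omega_i(\beta)-1}\;dx_1\wedge\dots\wedge dx_n .$$

Each $\omega_i(\beta)$ is a positive integer, by (G2). So $\eta_\beta$ is regular on $U'$ and defines a relative class, whose pairing with $\sigma$ is $\int_{\mathbb R_{>0}^n}\eta_\beta$. With (8), this proves (c) and completes the proof of Theorem 1. ∎

## 7. Supplement: physical coefficients

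*Proof of Proposition 2(i).* Take a hexagon, and join a seventh vertex to each of two opposite corners by a double edge. This graph is 2-connected with $n=10$ and $\ell=4$, so $5/2\in\mathcal P$. By (R),

$$R(\alpha):=\omega_E(\alpha)I(\alpha)=\sum_{a\in M_Q}c_aI(\alpha+a).$$

Hence $R$ is holomorphic away from the hyperplanes $\omega_E\in\mathbb Z_{<0}$ and $\omega_\gamma\in\mathbb Z_{\le0}$, $\gamma\in\mathcal G\setminus\{E\}$. Since $\mathcal A(s)=R(s,\mathbf 1)/(10-4s)$, it suffices to show that $R$ is holomorphic and zero at $(5/2,\mathbf 1)$.

For $0<\operatorname{Re}x<5/2$, let $\alpha(x)$ be the point with $s=5/2$, with $\nu_e=x$ on the four doubled edges, and with $\nu_e=y:=(5-2x)/3$ on the hexagon. Then $\omega_E(\alpha(x))=0$ and $\alpha(1)=(5/2,\mathbf 1)$.

The table lists the proper 2-connected subgraphs. In it, $j$ counts the doubled edges used, at least one from each pair.

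| $\gamma$ | $\omega_\gamma(\alpha(1))$ | $\omega_\gamma(\alpha(3/2))$ |
|---|---|---|
| a double edge | $-1/2$ | $1/2$ |
| the hexagon | $7/2$ | $3/2$ |
| a half hexagon with $j=2,3,4$ | $5/2,\ 1,\ -1/2$ | $5/2,\ 3/2,\ 1/2$ |
| the hexagon with $j=2,3$ | $3,\ 3/2$ | $2,\ 1$ |

The middle column shows that $R$ is holomorphic at $\alpha(1)$, and hence that $R(\alpha(x))$ is meromorphic in $x$. The last column shows that, for real $x$ near $3/2$, we have the convergent integral

$$R(\alpha(x))=\int\frac Q\Psi\,e^{-Q/\Psi}\,\Psi^{-s}t^\nu\frac{dt}{t}.$$

The measure $\Psi^{-s}t^\nu dt/t$ is invariant under dilation, and $\int_0^\infty\lambda\rho\, e^{-\lambda\rho}\,d\lambda/\lambda=1$ for $\rho>0$. So $R(\alpha(x))$ is the integral of this measure over the space of rays, independently of $Q$.

Let $t_1,t_2$ and $t_3,t_4$ belong to the double edges, and let $u,v$ be the sums of the variables along the two half hexagons. For physical $c$,

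$$\Psi=(t_1+t_2)(t_3+t_4)(uv+uh+vh),\qquad h=\frac{t_1t_2}{t_1+t_2}+\frac{t_3t_4}{t_3+t_4}.$$

Substitute $t_1=r/z$, $t_2=r/(1-z)$ and integrate over $z\in(0,1)$. This turns $(t_1t_2)^{x-1}(t_1+t_2)^{-s}dt_1dt_2$ into

$$\frac{\Gamma(s-x)^2}{\Gamma(2s-2x)}\,r^{2x-s}\,\frac{dr}{r}.$$

Do the same for $t_3,t_4$, so that $h=r+r'$. Integrating at fixed $u,v,h$ gives three Dirichlet integrals. What remains is the integral of

$$(uv+uh+vh)^{-s}(uv)^{3y}h^{4x-2s}\,\frac{du\,dv\,dh}{uvh}$$

over rays, which becomes a Dirichlet integral on inverting $u,v,h$. Altogether,

$$R(\alpha(x))=\frac{\Gamma(s-x)^4}{\Gamma(2s-2x)^2}\cdot\frac{\Gamma(2x-s)^2}{\Gamma(4x-2s)}\cdot\frac{\Gamma(y)^6}{\Gamma(3y)^2}\cdot\frac{\Gamma(s-3y)^2\,\Gamma(3s-4x)}{\Gamma(s)} .$$

This identity continues to $x=1$. There every numerator is finite, and $1/\Gamma(4x-2s)=1/\Gamma(-1)=0$. Hence $R(5/2,\mathbf 1)=0$. ∎

*Proof of Proposition 2(ii).* For physical $c$ we have $\partial I(s,\nu)/\partial(m_e^2)=-I(s,\nu+1_e)$.

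Let $s_0\in\mathcal P\cap\mathbb Z$. For integer $\nu\ge\mathbf 1$, consider the integer $\min_{\gamma\in\mathcal G}\omega_\gamma(s_0,\nu)$. It is at most $0$ at $\nu=\mathbf 1$ and positive when all $\nu_e$ are large. It changes by at most $1$ when one $\nu_e$ increases by $1$. So it equals $0$ for some $\nu$.

By (6), a derivative of $\mathcal A$ in the squared masses has a pole at $s_0$. Some polar coefficient of $\mathcal A$ is therefore a nonzero real-analytic function of the masses. ∎
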